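\documentclass{amsart}
\usepackage{amssymb}
\title[Numbers of Catalan type and the Lubin--Tate tower]{Interpolation of numbers of Catalan type on the Lubin--Tate tower of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC2020: 11S31, 11S80, 11G09}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\GL}{GL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{{\Vert #1\Vert}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Subtheorem}[subsubsection]{Theorem}
\newtheorem{Subproposition}[subsubsection]{Proposition}
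\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\begin{document}

\begin{abstract}
Let $k$ be a local field of characteristic $p$. Let $V$ be a $k$-subspace of finite dimension $n$ in a complete algebraically closed extension of $k$. We consider the product of the nonzero points of a translated lattice in $V$ which lie in a box, and we move the box by $\GL(V)$. We show that every monomial in such products is interpolated along a Hecke orbit in the Lubin--Tate tower of height $n$, up to an explicit automorphy factor, by a unique $p$-power root of a meromorphic function. This function is an explicit infinite product over the dual lattice, and we find its leading Taylor form at every point of the orbit. Anderson's interpolation theorem is the case in which $n=1$ and the monomial is proper.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

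\subsection{The products to be interpolated}

\subsubsection{Lattice points in an $n$-dimensional box}
Let $k=\FF_q((\pi))$, of characteristic $p$, and put $\OO=\FF_q[[\pi]]$. Let $C$ be a complete algebraically closed extension of $k$, with real valuation $\ord$, valuation ring $\OO_C$ and maximal ideal $\mm$. Fix a $k$-subspace $V\subset C$ with basis $b_1,\dots,b_n$, and put $Q=q^n$. Our subject is the dependence on $g\in\GL(V)$ of the finite product
\begin{equation}\label{eq:products}
\prod_{0\neq x\in(\ell+L)\cap g(\ell'+U)}x.
\end{equation}
Here $L\subset V$ is a cocompact discrete subgroup, $U\subset V$ is a compact open subgroup, and $\ell,\ell'\in V$. The period lattice of a Drinfeld $\FF_q[1/\pi]$-module of rank $n$ is a typical $L$, but no module structure is required.

\subsubsection{Rigged virtual lattices}
We carry the language of Anderson \cite{A1} over to dimension $n$. A \emph{rigged virtual lattice} on $V$ is a finite $\ZZ[1/p]$-linear combination $\Phi$ of the \emph{primitive} functions $\one_{\ell+L}\otimes\one_{\ell'+U}$ on $V\times V$. (All of ours are rational in the sense of \cite{A1}, so we drop that adjective.) Put
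$$\Theta(g,\Phi)=\sum_{x\in V}\Phi(x,g^{-1}x),\qquad
\binom{g}{\Phi}_+=\prod_{0\neq x\in V}x^{\Phi(x,g^{-1}x)}\in C^\times.$$
The second symbol is the general monomial in products of the form \eqref{eq:products}.

Let $W=k^n$. For $x=\sum x_lb_l\in V$ and $\xi\in W$ put
$$R(x,\xi)=\Res\Big(\sum_l x_l\xi_l\,d\pi\Big)\in\FF_q,\qquad
\langle x,\xi\rangle=\tr_{\FF_q/\FF_p}R(x,\xi).$$
Let $g^*\in\GL(W)$ be the transpose of $g$. Let $\norm{g}\in q^{\ZZ}$ be the factor by which $g$ multiplies Haar measure $\mu$. Let $\lambda_0=\one_{\{0\}}-\one_{\{1\}}$ on $\FF_p$. The \emph{rational Fourier transform} $\Phi\mapsto\tPhi$ is the linear map given on primitive functions by
\begin{equation}\label{eq:FT}
\tPhi(\xi,\eta)=\frac{\mu(U)}{\mu(V/L)}\,
\lambda_0\big(\langle\ell',\eta\rangle-\langle\ell,\xi\rangle\big)\,
\one_{L^\perp}(\xi)\,\one_{U^\perp}(\eta).
\end{equation}
We call $\Phi$ \emph{proper} if $\Phi(0,0)=\tPhi(0,0)=0$. A primitive function is never proper, because for it $\tPhi(0,0)>0$.

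\subsubsection{Anderson's theorem}
The main result of \cite{A1}, Theorem 6.1 there, concerns proper $\Phi$ on $V=k$. Up to ratios and $p$-power roots, it provides a two-variable Laurent series $\mathbf F$ over $\FF_q$ and a Lubin--Tate division point $\varpi$ such that
$$\binom{a}{\Phi}_+=\mathbf F\big(\varpi,(\rho(a)^{-1}\varpi)^{\norm a}\big)\qquad(a\in k^\times,\ \norm a\gg1),$$
where $\rho$ is the reciprocity map. For every $a$ it also identifies a leading Taylor coefficient of $\mathbf F$ with the \emph{Catalan symbol}
$$\binom{a}{\Phi}=\binom{a}{\Phi}_+\prod_{\xi\neq0}\xi^{\norm a\tPhi(\xi,a\xi)}.$$
The series $\mathbf F$ is obtained from special examples by an approximation argument.

\subsection{The main result}
We remove both the restriction to dimension one and the hypothesis of properness, and we give a formula for the interpolating function.

\subsubsection{Leading forms}
Let $\AAA$ be the ring of power series in $T_1,\dots,T_n$ over $C$ which converge on the open polydisc $\mm^n$. Let $\MMM$ be the multiplicative group of the perfect closure of its fraction field. For $0\neq G\in\AAA$ and $P\in\mm^n$, let $\lead_PG$ be the first nonzero homogeneous term in the Taylor expansion of $G$ at $P$. It lies in the symmetric algebra of the cotangent space at $P$. We extend $\lead_P$ to $\MMM$ by multiplicativity.

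For each $m\geq1$ the polydisc $\mm^n$ carries the structure of the Lubin--Tate space of height $n$ and level $m$. This is recalled in \S\ref{sec:tower}.

\begin{Subtheorem}\label{thm:intro}
For each level $m\geq1$ there are a Hecke orbit $\{P_g\}_{g\in\GL(V)}$ in $\mm^n$, numbers $J(g)\in C^\times$, and additive maps $D_g$ from $W$ to the cotangent space at $P_g$, with the following properties.

\textup{(i)} $D_g(a\xi)=a^{\norm g}D_g(\xi)$ for $a\in k$, and $D_g$ takes bases to bases.

\textup{(ii)} For every rigged virtual lattice $\Phi$ on $V$ and every sufficiently large $m$, there is a unique $F_\Phi\in\MMM$ such that, for all $g\in\GL(V)$,
\begin{equation}\label{eq:main}
\lead_{P_g}F_\Phi=J(g)^{\tPhi(0,0)}
\prod_{0\neq x\in V}x^{\Phi(x,g^{-1}x)}
\prod_{0\neq\xi\in W}D_g(\xi)^{\tPhi(\xi,g^*\xi)}.
\end{equation}
\end{Subtheorem}

\noindent Theorem~\ref{thm:main} below is the same statement with all the objects specified.

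\subsubsection{Consequences and complements}
If $g^{-1}$ is close enough to $0$, the last product in \eqref{eq:main} is empty, and
$$\binom{g}{\Phi}_+=J(g)^{-\tPhi(0,0)}F_\Phi(P_g).$$
For instance, write $P_1=(\varpi_1,\dots,\varpi_n)$. With a constant $c\in C^\times$ independent of $\Phi$, we obtain the variable exponent formula
$$\binom{\pi^{-N}}{\Phi}_+=(c\pi^N)^{-Q^N\tPhi(0,0)}\,
F_\Phi\big(\varpi_1^{Q^N},\dots,\varpi_n^{Q^N}\big)\qquad(N\gg0).$$
These formulas apply to a single product \eqref{eq:products}, and not only to balanced ratios.

For $V=k$ and $\Phi$ proper, the theorem yields the full statement of Anderson's, including the rationality of $\mathbf F$ (Corollary~\ref{cor:anderson}). Our statement has two features absent from his: the factor $J(g)$, and the use of unbounded power series. Neither can be avoided (Proposition~\ref{prop:sharp}).

\subsubsection{Idea of the proof}
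A point of the tower at infinite level is a $k$-linear map $Y$ from $W$ to the universal cover of a formal $\OO$-module of height $n$. We choose one such map $X$ whose periods span $V$, up to a scalar. Then $F_\Phi$ is a regularization of
$$\prod_{\xi\in W}\prod_{\eta\in W}\big(X(\xi)-Y(\eta)\big)^{\tPhi(\xi,\eta)\,d\mu(\eta)}.$$
At $Y=X\circ g^{*-1}$, the factors with $\eta=g^*\xi$ vanish. They give the last product in \eqref{eq:main}. Poisson summation turns the other factors into periods of $X$, that is, into elements of $V$.

\subsubsection{Relation to earlier work}
Rigged virtual lattices, the two symbols and the rational Fourier transform are due to Anderson \cite{A1,A2}. So is the idea of pairing that transform with Ore--Elkies--Poonen duality \cite{P}. His papers \cite{A2,A3} treat the global theory in rank one. In higher rank, Ding \cite{D1,D2} constructs modular units on moduli of global shtukas, and a Fourier transform governs their divisors. Our $F_\Phi$ may be viewed as a local analytic relative of those units. We know of no earlier general interpolation theorem for $n>1$ or for improper $\Phi$. If $V$ is an extension field of $k$, then \cite{A1} applies to it, but only for $g$ in the torus $V^\times$.

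The facts we need about the tower are explicit forms of known ones: level structures \cite{Dr}, the description of infinite level by the universal cover \cite{We}, the \'etaleness of the crystalline period map \cite{GH}, and the surjectivity of the Hodge--Tate period map onto Drinfeld's space \cite{FGL}. We prove them in the form we use. The one substantial result quoted in the proof of Theorem~\ref{thm:intro} is the classification theorem of Hartl and Pink \cite{HP}.

\subsection{Plan of the paper}
Section~\ref{sec:harmonic} contains the harmonic analysis. In \S\ref{sec:tower} we define products over compact groups and use them to put coordinates on the tower. In \S\ref{sec:periods} we express periods as such products and choose the map $X$. In \S\ref{sec:construction} we construct $F_\Phi$. In \S\ref{sec:theorem} we prove the main result, deduce Anderson's theorem, and prove sharpness.

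\section{Apparatus from harmonic analysis}\label{sec:harmonic}

\subsection{Standing notation}
Normalize $\ord\pi=1$. For $r>0$ put $\mm_r=\{z\in C\mid\ord z\geq r\}$. Let $v_1,\dots,v_n$ be the standard basis of $W$. Put
$$B_N=\pi^{-N}\OO^n\subset W,\qquad B=B_0,\qquad |\xi|=\max_l q^{-\ord\xi_l}.$$
Normalize Haar measures so that $B$ and $\sum\OO b_l$ have measure $1$. For $a\in k$, we write $a(s)$ for the Laurent series $a$ with $\pi$ replaced by $s$. If $\varphi$ is a Laurent series in $s$ over $C$, its \emph{twist} $\varphi^{(i)}$ is obtained by raising the coefficients to the power $q^i$.

\subsection{The rational Fourier transform}
The values of $\lambda_0$ sum to zero. Hence \eqref{eq:FT} agrees with
$$\tPhi(\xi,\eta)=\lim_{D}\frac1{\mu(D)}\sum_{x\in D}\int_V\Phi(x,x')\,
\lambda_0\big(\langle x',\eta\rangle-\langle x,\xi\rangle\big)\,d\mu(x'),$$
where $D$ runs over increasing balls about $0$ in $V$. So $\tPhi$ is well defined. By \eqref{eq:FT} it is a rigged virtual lattice on $W$. For $V=k$ and $b_1=1$ it is the function $\mathcal G_0[\Phi]_*$ of \cite{A1}, formed with $\omega=d\pi$ and $\FF=\FF_p$.

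The \emph{density} of a rigged virtual lattice $\Psi$ on $W$ is
$$d(\Psi)=Q^{-N}\sum_{\xi\in B_N}\int_W\Psi(\xi,\eta)\,d\mu(\eta)\qquad(N\gg0).$$
For $\Psi=\one_{\ell+L}\otimes\one_{\eta+K}$ it equals $\mu(K)/\mu(W/L)$.

\begin{Lemma}\label{lem:poisson}
For $g\in\GL(V)$ and $\zeta\in W$ we have
\begin{equation}\label{eq:poisson}
\psi_g(\zeta):=\norm g\sum_{\xi\in W}\tPhi\big(\xi,g^*(\xi-\zeta)\big)
=\sum_{x\in V}\Phi(x,g^{-1}x)\,\lambda_0(-\langle x,\zeta\rangle).
\end{equation}
In particular $\psi_g(0)=\Theta(g,\Phi)$ and $d(\tPhi)=\Phi(0,0)$.
\end{Lemma}

\begin{proof}
The transform of $\Phi(x,g^{-1}x')$ is $\norm g\tPhi(\xi,g^*\eta)$. So we may take $g=1$ and $\Phi$ primitive. The function $\lambda_0$ is a linear combination of nontrivial characters $\chi$ of $\FF_p$. It therefore suffices to prove \eqref{eq:poisson} with $\chi$ in place of $\lambda_0$, both there and in \eqref{eq:FT}. That identity is the Poisson formula
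$$\sum_{x\in\ell+L}\varphi(x)=\frac1{\mu(V/L)}\sum_{\xi\in L^\perp}
\chi(-\langle\ell,\xi\rangle)\int\varphi(x)\chi(\langle x,\xi\rangle)\,d\mu(x)$$
for $\varphi(x)=\one_{\ell'+U}(x)\chi(-\langle x,\zeta\rangle)$. To get the density, average both sides of \eqref{eq:poisson} over a large $B_N$, with $g=1$.
\end{proof}

\section{Products over compact groups and the Lubin--Tate tower}\label{sec:tower}

\subsection{Thin groups}
Let $\Gamma\subset\mm$ be an additive subgroup with finite image in every $\mm/\mm_r$. Let $\kappa_\Gamma(r)$ be the average of $\min(\ord\gamma,r)$ over that image. We call $\Gamma$ \emph{thin} if $\kappa_\Gamma(r)\to\infty$ as $r\to\infty$. Finite groups are thin, and so is a group with a thin subgroup of finite index. For a finite group $S\subset\mm$ and $z\in\mm$ put
$$E_S(z)=\prod_{\gamma\in S}(z+\gamma)^{1/\#S}.$$
This is an additive function of $z$.

\begin{Lemma}\label{lem:thin}
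Let $\Gamma$ and $\Gamma'$ be thin.

\textup{(i)} As $S$ runs through the directed set of finite subgroups of $\Gamma$, the functions $E_S$ converge uniformly on $\mm$ to an additive function $E_\Gamma$.

\textup{(ii)} If $\Gamma+\mm_r=\Gamma'+\mm_r$ and $z-z'\in\mm_r$, then
$$\ord\big(E_\Gamma(z)-E_{\Gamma'}(z')\big)\geq\kappa_\Gamma(r)/2.$$

\textup{(iii)} If $\Gamma$ is compact, then $E_\Gamma$ has kernel $\Gamma$. For $z\notin\Gamma$, the number $\ord E_\Gamma(z)$ is the mean of $\ord(z+\gamma)$ over $\Gamma$.
\end{Lemma}

\begin{proof}
We first prove (ii) for finite groups $S$ and $S'$. By comparing each with $S+S'$, we may assume $S\subset S'$. Put $\kappa=\kappa_S(r)$. For $u\in\mm_r$ we have $\ord(u+\gamma)\geq\min(\ord\gamma,r)$. Hence $\ord E_S\geq\kappa$ on $S+\mm_r$, a group which contains $S'$. In particular we may assume $z=z'$.

With $h=[S':S]$ we have
$$E_{S'}(z)^h=\prod_{\gamma\in S'/S}\big(E_S(z)+E_S(\gamma)\big).$$
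The polynomial $\prod_\gamma(Z+E_S(\gamma))$ is additive. So it is $Z^h$ plus terms of degree at most $h/2$, and the coefficients of those terms have valuation at least $\kappa h/2$. Taking $h$-th roots proves (ii) for finite groups.

It follows that the net in (i) is uniformly Cauchy, and (ii) passes to the limit. In (iii), $E_\Gamma$ plainly kills $\Gamma$. If $z\notin\Gamma$, then $\ord(z+\gamma)$ is bounded on $\Gamma$, so $\ord E_S(z)$ equals the stated mean for all large $S$.
\end{proof}

Let $\sigma:S\to\mm$ be a homomorphism from a finite $p$-group. Passing to the limit from finite subgroups of $\Gamma$, we get
\begin{equation}\label{eq:Erules}
E_{\Gamma+\sigma(S)}(z)^{\#S}=\prod_{\gamma\in S}E_\Gamma(z+\sigma(\gamma)),\qquad
E_\Gamma(z)^q=E_{\Gamma^q}(z^q).
\end{equation}

\subsection{Frames and basepoints}

\subsubsection{Definitions}
Make $\mm$ a topological $k$-vector space by letting $\sum a_i\pi^i$ act as $z\mapsto\sum a_iz^{Q^i}$. A \emph{frame} is a $k$-linear map $Y:W\to\mm$. Thus $Y(\pi\eta)=Y(\eta)^Q$. A \emph{basepoint} is an injective frame. For a basepoint $X$, compactness of $B\setminus\pi B$ gives
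\begin{equation}\label{eq:size}
\ord X(\xi)\asymp|\xi|^{-n}.
\end{equation}

If $Y(B)\subset\mm_r$, then each shell $\pi^jB\setminus\pi^{j+1}B$ with $0\leq j<M$ contributes at least $r/2$ to $\kappa_{Y(B)}(rQ^M)$. So $Y(B)$ is thin. Applying this to $Y\circ\pi^j$, we see that $Y(K)$ is thin for every compact open subgroup $K\subset W$. Put
$$e_{Y,K}(z)=E_{Y(K)}(z)^{\mu(K)},\qquad t_Y(\eta)=e_{Y,B}(Y(\eta)).$$
The functions $e_{Y,B}$ and $t_Y$ are $\FF_q$-linear, and $t_Y$ kills $B$. By \eqref{eq:Erules}, for $K\subset K'$ we have
\begin{equation}\label{eq:dist}
e_{Y,K'}(z)=\prod_{\eta\in K'/K}e_{Y,K}(z+Y(\eta)),\qquad
e_{Y,\pi^{-1}K}(z)=e_{Y,K}(z^Q).
\end{equation}
Lemma~\ref{lem:thin}(ii), with $\Gamma'=0$, shows that
\begin{equation}\label{eq:close}
Y(B)\subset\mm_r\ \Longrightarrow\ e_{Y,B}(z)-z\in\mm_{r/2}\quad\text{for all }z\in\mm.
\end{equation}

\subsubsection{Brackets and their scaling rules}
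Let $X$ be a basepoint. Let $\varphi:W\to\ZZ[1/p]$ be locally constant and compactly supported, with $\varphi(0)=0$. Put
$$[\varphi]_X=\prod_{0\neq\xi\in W/K}e_{X,K}(X(\xi))^{\varphi(\xi)}\in C^\times,$$
where $\varphi$ is $K$-invariant. By \eqref{eq:dist} this does not depend on $K$. For $h\in\GL(W)$, the definitions and \eqref{eq:dist} give
\begin{equation}\label{eq:scaling}
[\varphi]_{X\circ h^{-1}}=[\varphi\circ h]_X^{\norm h},\qquad
[\varphi\circ\pi]_X=[\varphi]_X.
\end{equation}
Apply the second rule to $\varphi=\one_K-\one_B$. It shows that
$$y_X=[\one_{\pi^{-1}K}-\one_K]_X\in\mm\setminus\{0\}$$
is independent of $K$. The first rule then gives $y_{X\circ h^{-1}}=y_X^{\norm h}$.

\subsection{Coordinates of level $m$}
Fix $m\geq1$. Write $f^j$ for the $j$-th iterate of a polynomial
$$f(Z)=u_0Z+u_1Z^q+\dots+u_{n-1}Z^{q^{n-1}}+Z^Q,$$
and consider the equation
\begin{equation}\label{eq:drinfeld}
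f(Z)=\prod_{a\in\FF_q^n}\Big(Z+\sum_la_lf^{m-1}(T_l)\Big).
\end{equation}
It has the form $u=G(u,T)$, where the components of $G$ are polynomials over $\FF_q$ in the ideal $(T)=(T_1,\dots,T_n)$. By the contraction principle it has a unique solution in $\FF_q[[T]]^n$, and then $u_i\in(T)$. Likewise it has a unique solution in $\OO_C^n$ when $T$ is specialized to a point of $\mm^n$. From now on $f$ denotes the solution.

Let $t:B_m/B\to\FF_q[[T]]$ be the $\FF_q$-linear map with $t(\pi^{j-m}v_l)=f^j(T_l)$ for $0\leq j<m$. Since $f^m(T_l)=0$, we have $t(\pi\eta)=f(t(\eta))$. The pair $(f,t)$ is Drinfeld's formal $\OO$-module of height $n$ with level $m$ structure. For $z\in\mm$ put
$$e(z)=\lim_{N\to\infty}f^N(z^{1/Q^N})\in\OO_C[[T]].$$
The limit exists $(T)$-adically, because $f(Z)\equiv Z^Q$ modulo $(T)$ and $f$ maps $(T)^j$ into $(T)^{j+1}$ for $j\geq1$. The map $e$ is additive and $e(z^Q)=f(e(z))$. The series $e(z)$ has constant term $z$, and all its coefficients lie in $\mm$.

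To a frame $Y$ we attach the point
$$P(Y)=\big(t_Y(\pi^{-m}v_1),\dots,t_Y(\pi^{-m}v_n)\big)\in\mm^n.$$
The \emph{Hecke orbit} of a basepoint $X$ consists of the points $P(X\circ h)$ for $h\in\GL(W)$. Note that $P(Y\circ\pi)$ is the coordinatewise $Q$-th power of $P(Y)$.

\begin{Lemma}\label{lem:points}
\textup{(i)} At $P(Y)$, the series $t(\eta)$ and $e(z)$ take the values $t_Y(\eta)$ and $e_{Y,B}(z)$. The series $u_0$ takes the value $y_Y$ if $Y$ is a basepoint, and $0$ otherwise.

\textup{(ii)} Every point of $\mm_r^n$ is $P(Y)$ for a frame with $Y(B)\subset\mm_r$.
\end{Lemma}

\begin{proof}
(i) Put $f_Y(Z)=\prod_{\eta\in B_1/B}(Z+t_Y(\eta))$. By \eqref{eq:dist} we have $e_{Y,B}(z^Q)=f_Y(e_{Y,B}(z))$. So $f_Y$ solves \eqref{eq:drinfeld} at $P(Y)$, and is the specialization of $f$. This gives the value of $t(\eta)$. It also gives that of $u_0$, since a nonzero kernel of $Y$ must meet $B_1\setminus B$. Finally $e_{Y,B}(z)=f_Y^N(e_{Y,B}(z^{1/Q^N}))$, and $f_Y^N\to0$ uniformly on $\mm_{r/2}$. Now \eqref{eq:close} gives the value of $e(z)$.

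(ii) Specialize $f$, $t$ and $e$ at the given point. By extracting roots of $f$, extend $t$ to an $\FF_q$-linear map $W/B\to\mm$ with $t(\pi\eta)=f(t(\eta))$. Then $t(\pi\eta)\equiv t(\eta)^Q$ modulo $\mm_r$. So $Y(\eta)=\lim_Nt(\pi^{-N}\eta)^{Q^N}$ exists and is congruent to $t(\eta)$ modulo $\mm_r$. The map $Y$ is $\FF_q$-linear, $Y(\pi\eta)=Y(\eta)^Q$, and $Y(B)\subset\mm_r$. Hence $Y$ is continuous and is a frame.

By induction the roots of $f^N$ form the group $t(B_N)$, and they all have the same multiplicity. Thus $f^N(z^{1/Q^N})=E_{S_N}(z)$ with $S_N=t(B_N)^{Q^N}$. The groups $S_N$ and $Y(B)$ agree modulo $\mm_{rQ^N}$, so $e=e_{Y,B}$ by Lemma~\ref{lem:thin}(ii). Therefore
$$t_Y(\eta)=\lim_Nf^N(Y(\pi^{-N}\eta))=\lim_Nf^N(t(\pi^{-N}\eta))=t(\eta).\qedhere$$
\end{proof}

\subsection{The cotangent space at a basepoint}
Let $X$ be a basepoint and put $y=y_X$. For $\eta\in B$ put
$$\omega_\eta(s)=\sum_{j\geq0}t_X(\pi^{-j-1}\eta)s^j,\qquad\omega_l=\omega_{v_l}.$$

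\begin{Lemma}\label{lem:cotangent}
There is an additive map $\delta_X$ from $W$ to the cotangent space at $P(X)$ with the following properties. It satisfies $\delta_X(a\eta)=a(y)\delta_X(\eta)$ for $a\in k$, and it takes bases to bases. For $\eta\in B_m$, the series $e(X(\eta))-t(\eta)$ vanishes at $P(X)$ with differential $\delta_X(\eta)$. For $\eta\in B$,
\begin{equation}\label{eq:delta}
\delta_X(\eta)=\sum_{i=0}^{n-1}\omega_\eta^{(i)}(y)\,du_i.
\end{equation}
\end{Lemma}

\begin{proof}
Differentiating $e(z)=f(e(z^{1/Q}))$ and iterating, we find
$$de(z)=\sum_{j\geq0}u_0^j\sum_{i=0}^{n-1}e(z^{1/Q^{j+1}})^{q^i}du_i.$$
So for $\eta\in B$ the differential of $e(X(\eta))$ at $P(X)$ is the right side of \eqref{eq:delta}. We have $\omega_{a\eta}=a(s)\omega_\eta$ for $a\in\OO$. Hence \eqref{eq:delta} extends uniquely to a map on $W$ with the stated semilinearity. For $\eta\in B_m$, differentiate the identity $f^m(e(X(\eta))-t(\eta))=e(X(\pi^m\eta))$ at $P(X)$, where the argument of $f^m$ vanishes. The differential of that argument is then $y^{-m}\delta_X(\pi^m\eta)=\delta_X(\eta)$.

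Differentiating $f^m(T_l)=0$ shows that the $du_i$ span the cotangent space, as $y\neq0$. It remains to see that $\Delta=\det(\omega_l^{(i)})_{0\leq i<n,\,1\leq l\leq n}$ does not vanish at $y$. With the $u_i$ evaluated at $P(X)$, we have
$$y\omega_l+u_1\omega_l^{(1)}+\dots+\omega_l^{(n)}=s\omega_l,
\qquad\text{whence}\qquad\Delta^{(1)}=\pm(s-y)\Delta.$$
If $\Delta(y)=0$, it follows by induction that $\Delta(y^{q^j})=0$ for all $j\geq0$, and so $\Delta(0)=0$. But $\Delta(0)$ is, up to sign, the Moore determinant of the $\FF_q$-independent elements $t_X(\pi^{-1}v_l)$.
\end{proof}

\section{Periods}\label{sec:periods}

\subsection{A product formula for periods}
Let $X$ be a basepoint and put $y=y_X$. For $x\in V$ let $H_x=\{\xi\in W\mid\langle x,\xi\rangle=1\}$. For $N\in\ZZ$ put
$$w_{X,N}(x)=y^N\,[\one_{B_N\cap H_x}]_X^{-p}$$
if $B_N$ meets $H_x$, and put $w_{X,N}(x)=0$ otherwise.

\begin{Subproposition}\label{prop:period}
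The limit $w_X(x)=\lim_{N\to\infty}w_{X,N}(x)$ exists, and it is nonzero for $x\neq0$. The map $w_X$ is additive, and $w_X(ax)=a(y)w_X(x)$ for $a\in k$.
\end{Subproposition}

\begin{proof}
We drop the subscript $X$ on $w$. Let $\xi_1\in B_{N_0}\cap H_x$. For $N\geq N_0$ let $K_N$ be the kernel of $\langle x,\cdot\rangle$ on $B_N$, so that $w_N(x)=y^Ne_{X,K_N}(X(\xi_1))^{-p}$. By \eqref{eq:dist},
$$\frac{w_N(x)}{w_{N+1}(x)}=y^{-1}\prod_{0\neq\lambda\in K_{N+1}/K_N}
E_{X(\pi^NK_N)}\big(X(\pi^N\lambda+\pi^N\xi_1)\big).$$
Here $\pi^N\lambda$ runs over the nonzero classes of $B_1/B$, and $\pi^NK_N+\pi^NB_{N_0}=B$. By Lemma~\ref{lem:thin}(ii), the difference between the factor indexed by $\lambda$ and $t_X(\pi^N\lambda)$ tends to $0$. The numbers $t_X(\pi^N\lambda)$ form a fixed finite set with product $y$. So the ratio tends to $1$, at a rate depending only on $N_0$ and $X$. This proves convergence to a nonzero limit.

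Additivity comes from the Ore identity, which we recall. Let $S\subset B_N$ be a finite subgroup. Let $h$ be the polynomial of degree less than $\#S$ with $h(X(\xi))=\langle x,\xi\rangle$ on $S$. It depends additively on $x$. If $S$ meets $H_x$, then
$$h(Z)=\prod_{\xi\in S,\ \langle x,\xi\rangle=0}(Z+X(\xi))\Big/\prod_{\xi\in S\cap H_x}X(\xi),$$
and otherwise $h=0$. Raise the coefficient of $Z^{\#S/p}$ to the power $pQ^N/\#S$ and let $S$ grow. The limit is $y^{-N}w_N(x)$, which is therefore additive in $x$.

The definitions give $w_N(ax)=aw_N(x)$ for $a\in\FF_q$, and \eqref{eq:scaling} gives
\begin{equation}\label{eq:shift}
w_N(\pi x)=y\,w_{N-1}(x).
\end{equation}
On the compact set of $x$ annihilating $B$ but not $B_1$, the function $w$ is a uniform limit of locally constant functions, hence bounded. Since $w(\pi x)=yw(x)$, it follows that $w$ is continuous. So $w(ax)=a(y)w(x)$ for all $a\in k$.
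\end{proof}

\begin{Lemma}\label{lem:relations}
Put $\theta_l(s)=\sum_{j\in\ZZ}X(\pi^{-j}v_l)s^j$, a series convergent on $\mm\setminus\{0\}$. For all $i\geq0$,
\begin{equation}\label{eq:relations}
\sum_lw_X(b_l)\,\omega_l^{(i)}(y)=\begin{cases}-1&(i=0),\\0&(i>0),\end{cases}
\qquad\qquad\sum_lw_X(b_l)\,\theta_l^{(i)}(y)=0.
\end{equation}
\end{Lemma}

\begin{proof}
Specialize $f$ at $P(X)$ and fix $N$ with $nN>i$. The map $t_X$ identifies $B_N/B$ with the set of roots of $f^N$. For $x\in\sum\OO b_l$, let $h_x$ be the $\FF_q$-linear polynomial of degree at most $Q^N/q$ with $h_x(t_X(\xi))=R(x,\xi)$ on $B_N$. Then $h=h_x+h_x^p+\dots+h_x^{q/p}$ interpolates $\langle x,\cdot\rangle$.

Suppose that $\xi_1\in B_N\cap H_x$. As in the Ore identity, $h$ has degree $Q^N/p$, and by \eqref{eq:dist} its leading coefficient is $e_{X,K_N}(X(\xi_1))^{-1}$. Comparing roots and leading coefficients, we get
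$$h^p-h=y^{-N}w_N(x)f^N.$$
This holds trivially if $B_N$ misses $H_x$. Hence $h_x'(0)=h'(0)=-w_N(x)$. Next,
$$Z^{q^i}=\sum_{l=1}^n\sum_{j=0}^{N-1}t_X(\pi^{-j-1}v_l)^{q^i}h_{\pi^jb_l}(Z),$$
because both sides agree on the roots of $f^N$. Differentiate at $0$, use $w_N(\pi^jb_l)=y^jw_{N-j}(b_l)$, and let $N\to\infty$. The sequence $\{w_M(b_l)\}_{M\geq1}$ is bounded, so we may pass to the limit termwise. This gives the first relation.

For the second, write
$$y^{1-N}\omega_l^{(nN+i)}(y)=\sum_{j>-N}t_X(\pi^{-j-N}v_l)^{Q^Nq^i}y^j.$$
Choose $r$ with $X(B)\subset\mm_r$. By \eqref{eq:close}, replacing $t_X$ by $X$ changes the sum by an element of valuation at least $rQ^N/2-N\ord y$. So the sum tends to $\theta_l^{(i)}(y)$, and the first relation implies the second.
\end{proof}

\subsection{Choice of the basepoint}
We use the following theorem of Hartl and Pink \cite[Thm.~11.1]{HP}. Let $M$ be a vector bundle on the punctured open unit disc over $C$, with coordinate $s$. Suppose that $M$ carries a bijective operator $\varphi\mapsto\varphi^{(1)}$ which is semilinear for twisting. Then $M$ has a basis made of blocks
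\begin{equation}\label{eq:blocks}
\varphi,\varphi^{(1)},\dots,\varphi^{(r-1)},\qquad\text{where }\varphi^{(r)}=s^d\varphi\text{ and }\gcd(d,r)=1.
\end{equation}

\begin{Subproposition}\label{prop:basepoint}
There are a basepoint $X$ and a constant $c\in C^\times$ such that $y_X=\pi$ and $w_X(x)=cx$ for all $x\in V$.
\end{Subproposition}

\begin{proof}
Let $M$ be the bundle of vectors $(\varphi_1,\dots,\varphi_n)$ of analytic functions satisfying
$$\sum_lb_l^{q^j}\varphi_l(\pi^{q^j})=0\qquad(j\in\ZZ).$$
Twisting is bijective on $M$. Choose a basis made of blocks \eqref{eq:blocks}. Its determinant $D$ has a simple zero at each $\pi^{q^j}$ and no other zeros.

Suppose that $h\neq0$ is analytic on the punctured disc and that $h^{(r)}=\pm s^dh$. For generic $\tau>0$, the exponents of the dominant terms of $h$ on the circles $\ord s=\tau$ and $\ord s=q^r\tau$ differ by $d$. So $h$ has exactly $d$ zeros between these circles. Applied to a nonzero coordinate of $\varphi$, this shows that $d\geq0$ in each block. Applied to $D$, with $r=1$, it shows that the numbers $d$ sum to $1$.

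A block with $d=0$ has $r=1$ and $\varphi\in\FF_q((s))^n$. It would give a nontrivial $k$-linear relation $\sum b_l\varphi_l(\pi)=0$. Hence there is just one block, with $r=n$ and $d=1$.

The equation $\varphi^{(n)}=s\varphi$, together with convergence, says that $\varphi_l=\sum_jX(\pi^{-j}v_l)s^j$ for some frame $X$. If $X(\eta)=0$, then $\sum_l\eta_l(s)\varphi_l^{(i)}=0$ for all $i$. Since $D\neq0$, this forces $\eta=0$. So $X$ is a basepoint, and $\varphi_l=\theta_l$.

By \eqref{eq:relations} we have $D(y_X)=0$, so $y_X=\pi^{q^j}$ for some $j$. After replacing $\varphi$ by $\varphi^{(-j)}$ we have $y_X=\pi$. The matrix $(\theta_l^{(i)}(\pi))$ has rank $n-1$, because the zero of $D$ at $\pi$ is simple. Its kernel contains $(b_l)$ by the definition of $M$, and $(w_X(b_l))$ by \eqref{eq:relations}. These nonzero vectors are thus proportional, and $w_X$ is $k$-linear.
\end{proof}

\section{Construction of the interpolating function}\label{sec:construction}

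For the rest of the paper, $X$ and $c$ are fixed as in Proposition~\ref{prop:basepoint}.

\subsection{The factors}
Let $\Phi$ be a rigged virtual lattice on $V$. Choose $a\geq0$, and then $m\geq\max(a,1)$, so that $\tPhi$ is a combination of primitive functions
\begin{equation}\label{eq:primitive}
\one_{\ell+L}\otimes\one_{\eta+K},\qquad K=B_{-a},\quad\eta\in B_{m-a},
\end{equation}
on $W$. Every sufficiently large $m$ will do. For $\xi\in W$ and $\eta\in B_{m-a}/K$ put
$$A(\xi,\eta)=e(X(\pi^{-a}\xi))-t(\pi^{-a}\eta)\in\OO_C[[T]].$$
By Lemma~\ref{lem:points} and \eqref{eq:dist},
\begin{equation}\label{eq:Avalue}
A(\xi,\eta)\big|_{P(Y)}=e_{Y,K}\big(X(\xi)-Y(\eta)\big).
\end{equation}
This value vanishes exactly when $X(\xi)\in Y(\eta+K)$. Taking $Y=0$ or $Y=X$, we see that $A(\xi,\eta)\neq0$ unless $\xi=0$ and $\eta\in K$. To remove that one factor, put
$$\Psi=\tPhi-\tPhi(0,0)\,\one_{\{0\}}\otimes\one_B.$$
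Then we may define the finite product
\begin{equation}\label{eq:FN}
F_{\Phi,N}=(c\pi^{-N})^{\Phi(0,0)}\prod_{\xi\in B_N}\ \prod_{\eta\in B_{m-a}/K}A(\xi,\eta)^{\Psi(\xi,\eta)}\in\MMM.
\end{equation}

\begin{Proposition}\label{prop:convergence}
The products $F_{\Phi,N}$ converge to an element $F_\Phi\in\MMM$ in the following sense. On each closed polydisc $\mm_r^n$, a fixed $p$-power power of $F_\Phi/F_{\Phi,N}$ is an analytic unit for $N\gg0$, and it tends uniformly to $1$.
\end{Proposition}

\begin{proof}
We may take $r$ rational and so small that $X(B)\subset\mm_r$. Consider one function \eqref{eq:primitive}, of density $d=\mu(K)/\mu(W/L)$, and put
$$G_N=\pi^{-d}\prod_{\xi\in(\ell+L)\cap(B_{N+1}\setminus B_N)}A(\xi,\eta)\in\AAA.$$
It is enough to show that $G_N\to1$ uniformly on $\mm_r^n$. For then $\prod_{N\geq0}G_N$ converges to a nonzero element of $\AAA$. Moreover, since $d(\tPhi)=\Phi(0,0)$, the ratio $F_{\Phi,N+1}/F_{\Phi,N}$ is a fixed monomial in finitely many such $G_N$.

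Choose $N_0\geq0$ with $\ell,\eta\in B_{N_0}$ and $L+B_{N_0}=W$. For $N\geq N_0$ put $L_N=L\cap B_N$. Then
$$L_N+B_{N_0}=B_N,\qquad\#L_N\cdot\mu(K)=dQ^N,\qquad L_{N+1}/L_N\cong B_{N+1}/B_N.$$
By Lemma~\ref{lem:points}(ii), any point of $\mm_r^n$ is $P(Y)$ with $Y(B)\subset\mm_r$. Consider the thin group $\Gamma_N=X(\pi^NL_N)+Y(\pi^NK)$. By \eqref{eq:Avalue} and \eqref{eq:Erules},
$$G_N(P(Y))=\bigg(\pi^{-1}\prod_{0\neq\lambda\in L_{N+1}/L_N}
E_{\Gamma_N}\big(X(\pi^N\lambda)+X(\pi^N\ell)-Y(\pi^N\eta)\big)\bigg)^d.$$
Put $r_N=rQ^{N-N_0}$. Modulo $\mm_{r_N}$, the group $\Gamma_N$ equals $X(B)$, and the argument of $E_{\Gamma_N}$ equals $X(\pi^N\lambda)$. By Lemma~\ref{lem:thin}(ii), the factor indexed by $\lambda$ differs from $t_X(\pi^N\lambda)$ by an element of valuation at least $\kappa_{X(B)}(r_N)/2$. This bound is independent of $Y$ and tends to infinity. The numbers $t_X(\pi^N\lambda)$ form a fixed finite set with product $y_X=\pi$. Hence $G_N\to1$ uniformly.
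\end{proof}

\section{The interpolation theorem in rank $n$}\label{sec:theorem}

For $g\in\GL(V)$ put
\begin{gather*}
X_g=X\circ g^{*-1},\qquad P_g=P(X_g),\qquad j(g)=[\one_B-\one_{g^{*-1}B}]_X,\\
J(g)=(c\,j(g))^{\norm g},\qquad D_g(\xi)=J(g)\,\delta_{X_g}(g^*\xi).
\end{gather*}
We have $j(\pi^{-N}g)=\pi^Nj(g)$ and $y_{X_g}=\pi^{\norm g}$. The second equation and Lemma~\ref{lem:cotangent} give part (i) of Theorem~\ref{thm:intro}. Part (ii) is contained in the following statement.

\begin{Theorem}\label{thm:main}
For every rigged virtual lattice $\Phi$ on $V$, the limit $F_\Phi$ of the products \eqref{eq:FN} satisfies \eqref{eq:main} for all $g\in\GL(V)$. No other element of $\MMM$ does so.
\end{Theorem}

\subsection{Calculation of the leading form}
Fix $g$. Write $\nu(\xi)=\tPhi(\xi,g^*\xi)$, $\Theta=\Theta(g,\Phi)$ and $\psi=\psi_g$. Take $N$ so large that $g^{*-1}B_m\subset B_N$.

\subsubsection{The vanishing factors}
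For each $\xi$ put
$$\varphi_\xi(\eta)=\tPhi(\xi,\eta)-\nu(\xi)\one_{g^*\xi+B}(\eta),$$
so that $\varphi_\xi(g^*\xi)=0$. We have $\Psi(0,\cdot)=\varphi_0$, and $\Psi(\xi,\cdot)=\varphi_\xi+\nu(\xi)\one_{g^*\xi+B}$ for $\xi\neq0$. If $\nu(\xi)\neq0$, then $g^*\xi\in B_{m-a}$, and
$$\prod_{\eta\in(g^*\xi+B)/K}A(\xi,\eta)=e(X(\xi))-t(g^*\xi).$$
Indeed, by \eqref{eq:Avalue} and \eqref{eq:dist} the two sides agree at every point $P(Y)$. Now $X(\xi)=X_g(g^*\xi)$. So for $\xi\neq0$, Lemma~\ref{lem:cotangent} shows that this series has leading form $\delta_{X_g}(g^*\xi)$ at $P_g$.

\subsubsection{The remaining factors}
By \eqref{eq:Avalue}, no factor occurring in $\prod_\eta A(\xi,\eta)^{\varphi_\xi(\eta)}$ vanishes at $P_g$. By \eqref{eq:scaling}, the value of this product is
$$\big[\eta\mapsto\varphi_\xi(g^*\xi-\eta)\big]_{X_g}
=\Big[\zeta\mapsto\tPhi\big(\xi,g^*(\xi-\zeta)\big)-\nu(\xi)\one_{g^{*-1}B}(\zeta)\Big]_X^{\norm g}.$$
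Multiply over $\xi\in B_N$. When $\tPhi(\xi,g^*(\xi-\zeta))\neq0$ we have $\xi-\zeta\in B_N$, so the conditions $\xi\in B_N$ and $\zeta\in B_N$ are equivalent. By Lemma~\ref{lem:poisson}, the result is $[\psi\one_{B_N}-\Theta\one_{g^{*-1}B}]_X$. Therefore
\begin{equation}\label{eq:leadN}
\lead_{P_g}F_{\Phi,N}=(c\pi^{-N})^{\Phi(0,0)}\,[\psi\one_{B_N}-\psi(0)\one_B]_X\;
j(g)^\Theta\prod_{\xi\neq0}\delta_{X_g}(g^*\xi)^{\nu(\xi)}.
\end{equation}

\subsubsection{Passage to the limit}
Let $\phi$ be a $\ZZ[1/p]$-linear combination of the constant $1$ and of functions $\one_{H_x}$ with $x\neq0$. Let $\bar\phi$ be its mean over a large ball, and put
$$I(\phi)=\lim_{N\to\infty}\pi^{-N\bar\phi}\,[\phi\one_{B_N}-\phi(0)\one_B]_X.$$
We have $I(1)=1$ since $y_X=\pi$. We have $I(\one_{H_x})=(cx)^{-1/p}$ by Propositions~\ref{prop:period} and~\ref{prop:basepoint}. So the limit always exists, and $I$ takes sums to products. For $x\neq0$,
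$$\lambda_0(-\langle x,\cdot\rangle)=1-\one_{H_{-x}}-\sum_{i\in\FF_p^\times}\one_{H_{ix}}.$$
By Wilson's theorem, $I$ takes the value $\big((-cx)\cdot(-(cx)^{p-1})\big)^{1/p}=cx$ on this function. Now \eqref{eq:poisson} gives
$$\bar\psi=\Phi(0,0),\qquad I(\psi)=c^{\Theta-\Phi(0,0)}\binom g\Phi_+.$$
By Proposition~\ref{prop:convergence} we may let $N\to\infty$ in \eqref{eq:leadN}. We obtain
$$\lead_{P_g}F_\Phi=(c\,j(g))^\Theta\binom g\Phi_+\prod_{\xi\neq0}\delta_{X_g}(g^*\xi)^{\nu(\xi)}.$$
Since $\Theta=\norm g\sum_\xi\nu(\xi)$ and $\nu(0)=\tPhi(0,0)$, this is \eqref{eq:main}.

\subsection{Uniqueness}
Call a sequence of points of $(\mm\setminus\{0\})^n$ \emph{steep} if, along it, $\ord T_1\to\infty$ and $\ord T_{i+1}/\ord T_i\to\infty$ for $1\leq i<n$.

\begin{Lemma}\label{lem:steep}
\textup{(i)} If $0\neq G\in\AAA$, then along a steep sequence $G$ is eventually nonzero and $|\ord G|=O(\ord T_n)$.

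\textup{(ii)} Define $g_N$ by $g_N^{*-1}=\operatorname{diag}(\pi^N,\pi^{2N},\dots,\pi^{nN})$. Then $\{P_{g_N}\}$ is steep.
\end{Lemma}

\begin{proof}
(i) Write $G=T_n^b(G_0+T_nG_1)$, where $G_0\neq0$ does not involve $T_n$. By induction on $n$ we have $|\ord G_0|=o(\ord T_n)$; for $n=1$, $G_0$ is a constant. Since $G_1$ is bounded near the origin, eventually $\ord G=b\ord T_n+\ord G_0$.

(ii) Put $\tau_l=q^{-lN}$. By Lemma~\ref{lem:thin}(iii) and \eqref{eq:size}, with constants independent of $N$,
$$\ord T_i(P_{g_N})\asymp\int_B\max\big(\tau_1|\eta_1|,\dots,\tau_{i-1}|\eta_{i-1}|,\tau_i\big)^{-n}d\mu(\eta).$$
For $\tau=q^j\tau_i$ with $j\geq0$, the set where the maximum is at most $\tau$ has measure at most $\tau^{i-1}/(\tau_1\cdots\tau_{i-1})$, with equality if $j=0$. As $i-1<n$, summing over $j$ shows that the integral is $\asymp\tau_i^{i-1-n}/(\tau_1\cdots\tau_{i-1})$. Thus $\ord T_1\asymp Q^N$ and $\ord T_{i+1}/\ord T_i\asymp q^{(n-i)N}$.
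\end{proof}

Suppose that $F'\in\MMM$ also satisfies \eqref{eq:main}. Write $(F_\Phi/F')^{p^i}=G_1/G_2$ with $G_1,G_2\in\AAA$. Then $G_1$ and $G_2$ have the same leading form, hence the same value, at every $P_g$. By the lemma $G_1=G_2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The case of rank one}
Let $V=k$ and $b_1=1$. At $P_1$ we have $f=\pi Z+Z^q$. So $\varpi=P_1$ is a primitive $\pi^m$-division point of the Lubin--Tate module, and $k(\varpi)=\FF_q((\varpi))$. We have $P_{a/\pi}=P_a^q$. For $a\in\OO^\times$, the point $P_a=t_X(a^{-1}\pi^{-m})$ is the image of $\varpi$ under the endomorphism $[a^{-1}]$. The reciprocity law \cite{LT}, normalized as in \cite{A1}, states that $\rho(\pi)\varpi=\varpi$ and that $\rho(a)\varpi=[a](\varpi)$ for units $a$. Hence
$$P_a=(\rho(a)^{-1}\varpi)^{\norm a}\qquad(a\in k^\times).$$

Let $\norm a=q^i$, so that $j(a)=\pi^i$. By \eqref{eq:scaling} we have $w_{X_a,N}(1)=(\pi^iw_{X,N-i}(a))^{\norm a}$, and so $w_{X_a}(1)=J(a)a^{\norm a}$. Now \eqref{eq:delta} and \eqref{eq:relations}, applied to $X_a$, give
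$$D_a(1)=w_{X_a}(1)\,\delta_{X_a}(1)=-du_0.$$
Therefore \eqref{eq:main} reads, for every $\Phi$,
\begin{equation}\label{eq:rankone}
\lead_{P_a}F_\Phi=J(a)^{\tPhi(0,0)}\binom a\Phi\,(-du_0)^{\Theta(a,\Phi)/\norm a-\tPhi(0,0)}.
\end{equation}
In the next statement, the words \emph{yoked} and \emph{interpolable} have the meaning of \cite[\S4.1]{A1}.

\begin{Corollary}[{\cite[Thm.~6.1]{A1}}]\label{cor:anderson}
Let $\Phi$ be a proper rigged virtual lattice on $k$.

\textup{(i)} Suppose that $\Theta(\cdot,\Phi)\geq0$. Then for some power $r$ of $p$ there is $\mathbf F\in\FF_q[[S,T]][S^{-1},T^{-1}]$ with $F_{r\Phi}(T)=\mathbf F(\varpi,T)$, and $r\Phi$ is yoked to $(\mathbf F,\varpi)$.

\textup{(ii)} In all cases $\Phi$ is interpolable.
\end{Corollary}

\begin{proof}
(i) After multiplying $\Phi$ by a power of $p$, we may assume that $\Phi$ and $\tPhi$ are $\ZZ$-valued and that $F_\Phi$ is meromorphic. By Proposition~\ref{prop:convergence} and \eqref{eq:Avalue}, any zero or pole of $F_\Phi$ is a point $P(Y)$ at which $X(\xi)=Y(\eta)$ for some $(\xi,\eta)\neq(0,0)$. As $n=1$, either $Y=0$ or $Y=X_a$ for some $a$.

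The order of $F_\Phi$ at $P_a$ is $\Theta(a,\Phi)/\norm a$. By properness and \eqref{eq:poisson}, $\Theta(\cdot,\Phi)$ has compact support, so only finitely many points $P_a$ are zeros. Put
$$Z_a=(P_a-T)^{\max(1,1/\norm a)}\in\FF_q[[\varpi]][T].$$
Taking one $a$ for each of these zeros, we can write
$$F_\Phi=T^b\,G(T)\prod_aZ_a^{\Theta(a,\Phi)/\max(1,\norm a)}.$$
The exponents in the product are nonnegative integers, $b\in\ZZ$, and $G\in\AAA$ has no zeros. By its Newton polygon, $G/G(0)\in\OO_C[[T]]$.

For $N\gg0$ we have $F_\Phi(\varpi^{q^N})=\binom{\pi^{-N}}{\Phi}_+\in k$. So $G(\varpi^{q^N})$ lies in the closed subfield $\FF_q((\varpi))$. Letting $N\to\infty$ shows that $G(0)$ lies in this field. Applying the same argument to $(G-G(0))/T$, and so on, we see that all coefficients of $G$ do. This gives $\mathbf F$. The pair $(\mathbf F,\varpi)$ is an interpolating gadget, because its values at $P_a$ lie in $k$ for $\norm a\gg1$; this is criterion (5) of \cite[Prop.~3.4.2]{A1}.

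Fix $a$, and define $U\in\FF_q[[T]]$ by $U(\varpi)=\rho(a)^{-1}\varpi$. Then $u_0(U(T))=u_0(T)$. For $N\gg0$, formula \eqref{eq:rankone} gives
$$\mathbf F\big(\varpi^{q^N},U(T)^{q^N\norm a}\big)
=\bigg(\binom a\Phi\big(u_0(\varpi)-u_0(T)\big)^{\Theta(a,\Phi)}\bigg)^{q^N}\big(1+O(T-\varpi)\big).$$
Compare this with the definition of the shadow symbols in \cite[\S3.5.2]{A1}, taking $v=\pi^{-N}$ and $w=av$ there. It says that those symbols equal $\Theta(a,\Phi)$ and $\binom a\Phi$, which is the yoking relation.

(ii) For $\Phi_0=\one_{\FF_q[1/\pi]}\otimes(\one_{1+\pi\OO}-q\one_{\pi+\pi^2\OO})$, a direct count gives $\Theta(\cdot,\Phi_0)=\one_{\OO^\times}$. So for a suitable finite sum $\Phi_1$ of functions $\Phi_0(x,\pi^ix')$, part (i) applies both to $\Phi_1$ and to $\Phi+\Phi_1$. Their difference $\Phi$ is then interpolable by definition.
\end{proof}

\subsection{Sharpness}
Corollary~\ref{cor:anderson} might suggest that Theorem~\ref{thm:intro} holds without the factor $J$, or with bounded power series. Both statements are false.

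\begin{Subproposition}\label{prop:sharp}
\textup{(i)} If $\tPhi(0,0)\neq0$, then no element of $\MMM$ satisfies \eqref{eq:main} with the factor $J(g)^{\tPhi(0,0)}$ deleted.

\textup{(ii)} If $n\geq2$, there is a proper $\Phi$ such that no power $F_\Phi^{p^i}$ lies in the fraction field of $\OO_C[[T]]$.
\end{Subproposition}

\begin{proof}
(i) Otherwise, some quotient $G_1/G_2$ of elements of $\AAA$ would have as its leading form at every $P_g$ a fixed nonzero power of $J(g)$. Take $g=\pi^{-M}g_N$ with $M=M(N)\geq0$. These points $P_g$ still form a steep sequence, so $\ord J(g)=O(\ord T_n(P_g))$ by Lemma~\ref{lem:steep}. But
$$\frac{\ord J(g)}{\ord T_n(P_g)}=\frac{\norm{g_N}\big(M+\ord(c\,j(g_N))\big)}{\ord T_n(P_{g_N})},$$
which is unbounded if $M$ grows fast enough.

(ii) Put $\eta_l=\pi^{-1}v_l$ and $L=\sum_l\pi^{-1}\FF_q[\pi^{-1}]b_l$. Let $U_l$ be the set of $x\in\sum_i\OO b_i$ with $\langle x,\eta_l\rangle=1$. For $\Phi=p\,\one_L\otimes(\one_{U_2}-\one_{U_1})$, formula \eqref{eq:FT} gives
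$$\tPhi=\one_{L^\perp}\otimes(\one_{\eta_1+B}-\one_{\eta_2+B}).$$
So $\Phi$ is proper, and we may take $a=0$. Then $F_\Phi=F_1/F_2$, where $F_l\in\AAA$ is the normalized product of the $A(\xi,\eta_l)$ over $\xi\in L^\perp$.

We claim that for $\xi\neq0$, the divisors of $A(\xi,\eta_1)$ and $A(\xi',\eta_2)$ have no common component. Consider a common zero $P(Y)$ with $u_0\neq0$. The two differentials there are $\delta_Y(\eta)$ and $\delta_Y(\eta')$, for some $\eta\in\eta_1+B$ and $\eta'\in\eta_2+B$. They are independent by Lemma~\ref{lem:cotangent}. So a common component must lie in the locus $u_0=0$. By \eqref{eq:dist} we have $f^j(Z)=\prod_{\eta\in B_j/B}(Z+t(\eta))$ for $j\leq m$. Hence $u_0$ is the product of the $t(\eta)$ with $\eta\in(B_m\setminus B_{m-1})/B$. Each of these belongs to a coordinate system of $\FF_q[[T]]$. So every component of $u_0=0$ passes through the origin, where $A(\xi,\eta_1)$ has the value $X(\xi)\neq0$. The claim follows.

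Now suppose that $F_\Phi^{p^i}=G_1/G_2$ with $G_1,G_2\in\OO_C[[T]]$. By the claim and unique factorization on closed polydiscs, the series
$$A_N=\prod_{0\neq\xi\in L^\perp\cap B_N}A(\xi,\eta_1)$$
divides $G_1$ in $\AAA$. Each factor of $A_N$ is congruent to $-t(\eta_1)$ coefficientwise modulo $\mm$, so it has supremum norm $1$ on $\mm^n$. By multiplicativity of Gauss norms, $G_1/A_N\in\OO_C[[T]]$. Hence the coefficients of the lowest homogeneous term of $G_1$ are divisible by $A_N(0)$. But $\ord A_N(0)=\sum\ord X(\xi)\asymp N$ by \eqref{eq:size}. Letting $N\to\infty$ gives a contradiction.
\end{proof}

\begin{thebibliography}{FGL}

\bibitem[A1]{A1} G. W. Anderson, \emph{Interpolation of numbers of Catalan type in a local field of positive characteristic}, arXiv:math/0601479.

\bibitem[A2]{A2} G. W. Anderson, \emph{A two-variable refinement of the Stark conjecture in the function field case}, Compos. Math. \textbf{142} (2006), 563--615.

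\bibitem[A3]{A3} G. W. Anderson, \emph{Interpolation of hypergeometric ratios in a global field of positive characteristic}, Ann. Inst. Fourier \textbf{57} (2007), 1655--1687.

\bibitem[D1]{D1} Z. Ding, \emph{A toy model of shtukas}, arXiv:1802.04482.

\bibitem[D2]{D2} Z. Ding, \emph{On the determinant of cohomology of the universal Drinfeld shtuka}, arXiv:1810.08736.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23} (1974), 561--592.

\bibitem[FGL]{FGL} L. Fargues, A. Genestier and V. Lafforgue, \emph{L'isomorphisme entre les tours de Lubin--Tate et de Drinfeld}, Progr. Math. \textbf{262}, Birkh\"auser, 2008.

\bibitem[GH]{GH} B. H. Gross and M. J. Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. \textbf{158} (1994), 23--88.

\bibitem[HP]{HP} U. Hartl and R. Pink, \emph{Vector bundles with a Frobenius structure on the punctured unit disc}, Compos. Math. \textbf{140} (2004), 689--716.

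\bibitem[LT]{LT} J. Lubin and J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. \textbf{81} (1965), 380--387.

\bibitem[P]{P} B. Poonen, \emph{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 783--812.

\bibitem[We]{We} J. Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. \textbf{205} (2016), 459--526.

\end{thebibliography}
\end{document}
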